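\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\arabic*),itemsep=1pt}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fbar}{\overline{\mathcal{F}}}
\newcommand{\FU}{\mathcal{F}_{\mathrm U}}
\newcommand{\A}{\mathcal{A}}
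\newcommand{\W}{\mathcal{W}}
\newcommand{\el}{\mathsf{l}}
\newcommand{\emid}{\mathsf{m}}
\newcommand{\er}{\mathsf{r}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title{Explicit tensors that are not limits of free tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
A tensor is free if, in suitable bases, its support is a partial Latin square. For $n\ge4$, almost no tensor in $\C^n\ot\C^n\ot\C^n$ is even a limit of free tensors. Explicit non-free tensors were found by van den Berg, Christandl, Lysikov, Nieuwboer, Walter and Zuiddam, but their examples are such limits. For every $n\ge4$ we write down a tensor with small integer entries such that neither it nor any of its Kronecker powers is a limit of free tensors. This range of $n$ is optimal. We also determine all formats $a\times b\times c$ in which the free tensors are not dense, and construct a tensor outside their closure in each of them in polynomial time. Finally, we construct tensors whose relative distance to the free tensors is bounded below independently of $n$, and which stay outside the closure under all perturbations of slice rank below $\varepsilon n$.

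The main tool is an inequality that bounds, in terms of the moment map, the distance from a limit of free tensors to the tensors that are free in orthonormal bases. The latter give rise to commuting families of matrices, which we rule out by arithmetic and combinatorial arguments.
\end{abstract}

\section{Introduction}

A tensor $T\in\C^a\ot\C^b\ot\C^c$ is a three-dimensional array of numbers. In complexity theory and in quantum information it is usually studied up to a change of basis in each factor. Its support is called \emph{free} if no two of its elements agree in two coordinates, and $T$ is called \emph{free} if some change of bases gives it a free support. Examples are the unit tensors $\langle n\rangle=\sum_{i=1}^n e_i\ot e_i\ot e_i$, the matrix multiplication tensors, and all tight tensors. We write $\F$ for the set of free tensors of a given format and $\Fbar$ for its closure, which is the same in the Euclidean and Zariski topologies.

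Counting parameters shows that free tensors are rare~\cite{CVZ}. In format $n\times n\times n$, the variety $\Fbar$ has dimension $4n^2-3n$ for $n\ge3$~\cite{CGLVW}. It is the whole space for $n\le3$, and a proper subvariety for $n\ge4$. Van den Berg, Christandl, Lysikov, Nieuwboer, Walter and Zuiddam~\cite{BCLNWZ} gave the first explicit non-free tensors, one for each $n\ge3$. These tensors do not witness the parameter count, because they all lie in $\Fbar$ (Proposition~\ref{prop:old}). As noted in~\cite{BCLNWZ}, they also become free when a tensor of rank one is subtracted. To our knowledge, no explicit tensor outside $\Fbar$ was known in any cubic format.

\subsubsection*{Main results}
We give such tensors in every cubic format where they exist. Let $Q\in\C^4\ot\C^4\ot\C^4$ be the tensor whose four slices are the coefficients of $x,y,z,w$ in
\begin{equation}\label{eq:Q}
\begin{bmatrix}
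x+2y& z&0&0\\ w&3y-x&z&0\\ 0&2w&y&z\\ 0&0&7w&y-x
\end{bmatrix}.
\end{equation}
We denote the Kronecker product by $\boxtimes$.

\begin{theorem}\label{thm:cubic}
Let $n\ge4$ and $Q_n=Q\oplus\langle n-4\rangle\in\C^n\ot\C^n\ot\C^n$. Then $Q_n$ is not a limit of free tensors. In fact, for no $N\ge1$ is $Q_n^{\boxtimes N}$ a limit of free tensors of format $n^N\times n^N\times n^N$.
\end{theorem}

Our second result covers all formats. We call a family of tensors \emph{explicit} if a deterministic algorithm prints their entries in time polynomial in the dimensions.

\begin{theorem}\label{thm:formats}
Let $1\le a\le b\le c$. The free tensors are dense in $\C^a\ot\C^b\ot\C^c$ if and only if one of the following holds:
\begin{enumerate}
\item $c\ge ab$;
\item $a=2$, and $b<c$ or $b\le4$;
\item $(a,b,c)$ is $(3,3,3)$ or $(3,3,7)$.
\end{enumerate}
In all other formats there is an explicit tensor with integer entries that is not a limit of free tensors.
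\end{theorem}

The construction behind Theorem~\ref{thm:formats} applies once $b$ exceeds an absolute constant, which is large and which we have not optimized. For the finitely many smaller non-cubic formats, the algorithm uses a fixed table whose existence we prove but which we do not list.

Our third result gives tensors that are far from free.

\begin{theorem}\label{thm:far}
There are $\varepsilon>0$ and explicit tensors $T_n\in\C^n\ot\C^n\ot\C^n$ for $n\ge4$, non-zero and with Gaussian integer entries, such that:
\begin{enumerate}
\item $\norm{T_n-F}\ge\varepsilon\norm{T_n}$ for every free tensor $F$;
\item $T_n+E\notin\Fbar$ for every tensor $E$ of slice rank less than $\varepsilon n$.
\end{enumerate}
\end{theorem}

Both bounds are optimal up to the value of $\varepsilon$, since the zero tensor is free and slice rank is at most $n$. We do not obtain relative distance $1-o(1)$. That would give superlinear lower bounds on the border rank of explicit tensors (Remark~\ref{rem:barrier}).

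The proofs pass from arbitrary bases to orthonormal ones. Let $\FU$ be the set of tensors that have free support after a \emph{unitary} change of bases. Let $\mu$ be the moment map, and put $u=(I/a,I/b,I/c)$.

\begin{theorem}\label{thm:criterion}
Let $\gamma=(abc)^{-1}6^{-(a+b+c)/2}$. Every $T\in\Fbar$ of norm one satisfies
\[
\dist(T,\FU)^2\le\norm{\mu(T)-u}/\gamma.
\]
\end{theorem}

The idea of such a reduction is due to~\cite{BCLNWZ}, where a gradient flow is used to show that the minimizers of $\norm{\mu}$ in the orbit closure of a free tensor lie in $\FU$. Theorem~\ref{thm:criterion} applies to limits of free tensors and is quantitative. Its proof combines Mostow's decomposition~\cite{Mostow} with the weight margin estimate of~\cite{BFGOWW}, in the spirit of Kempf and Ness~\cite{KN}. The examples of~\cite{BCLNWZ} are then handled through the distinct eigenvalues of $\mu(T)$. Ours have $\mu(T)=u$, so the moment map singles out no basis, and other obstructions are needed.

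\subsubsection*{Motivation}
Freeness allows one to compute with supports instead of orbits. It gives inner bounds on moment polytopes~\cite{Sjamaar,Franz}, and it was the hypothesis under which the quantum functionals were first identified with Strassen's support functionals~\cite{CVZ}. Sakabe, Do\u{g}an and Walter have since proved this identity for all complex tensors~\cite{SDW}.

The asymptotic theory of tensors is built on degenerations and Kronecker powers. It is therefore natural to ask whether a given tensor can be reached from free tensors by these operations. Theorem~\ref{thm:cubic} gives concrete tensors for which this fails within the same format. Note also that every $n\times n\times n$ tensor of border rank at most $n$ lies in $\Fbar$. Finding points outside $\Fbar$ is thus a relative of the search for explicit tensors of high border rank~\cite{LM}.

\subsubsection*{Organization of the paper}
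Section~\ref{sec:prelim} fixes notation and derives commutation relations from freeness. Section~\ref{sec:criterion} proves Theorem~\ref{thm:criterion}. Sections~\ref{sec:cubic}, \ref{sec:formats} and~\ref{sec:far} prove Theorems~\ref{thm:cubic}, \ref{thm:formats} and~\ref{thm:far}, respectively.

\section{Moment map and commutative algebras}\label{sec:prelim}

\subsubsection*{Notation}
The group $\GL=\GL_a\times\GL_b\times\GL_c$ acts on $\C^a\ot\C^b\ot\C^c$, and tensors in the same orbit are called \emph{equivalent}. Norms are Euclidean (Frobenius) unless stated otherwise. The slices of $T$ along the first factor are $T_1,\dots,T_a\in\C^{b\times c}$, and $T(x)=\sum_ix_iT_i$ for $x\in\C^a$. Matrix units are written $E_{jk}$. For a matrix $X$, we write $X^{(s)}$ for its action on the $s$-th factor of a tensor product.

The set $\FU$ is a closed cone, since it is swept out by a compact group from finitely many subspaces. The set $\Fbar$ is stable under all triples of square matrices, invertible or not.

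\subsubsection*{Moment map}
For $T\ne0$, the moment map $\mu(T)=(\mu_1(T),\mu_2(T),\mu_3(T))$ is the triple of Hermitian matrices defined by
\[
\langle T,X^{(s)}T\rangle=\norm{T}^2\tr\bigl(X\mu_s(T)\bigr)\qquad\text{for all }X.
\]
It is equivariant under unitary changes of bases. We call $T$ \emph{critical} if $\mu(T)=u$. Kronecker products of critical tensors are critical.

We identify triples of real diagonal matrices with vectors in $\R^{a+b+c}$. The \emph{weight} of the position $(i,j,k)$ is $\omega_{ijk}=(e_i\mid e_j\mid e_k)$. The diagonal part of $\mu(T)$ is the mean of the weights under the distribution $\abs{T_{ijk}}^2/\norm{T}^2$. If $T$ has free support, then $\mu(T)$ is diagonal, because distinct parallel slices have disjoint supports~\cite{Sjamaar,Franz}.

\subsubsection*{Commutative algebras}
For $Y\in\C^{b\times b}$ define
\[
\Phi_T(Y)=\sum_iT_i^*YT_i,\qquad \Psi_T(Y)=\bigl(\tr(T_i^*YT_{i'})\bigr)_{i,i'\in[a]}.
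\]
The adjoint of $\Phi_T$ is $\Phi_T^*(Z)=\sum_iT_iZT_i^*$. These maps are multiplicative under Kronecker products. A \emph{masa} is the algebra of all matrices that are diagonal in some fixed orthonormal basis.

\begin{lemma}\label{lem:masa}
If $T\in\FU$, then there is a masa $\A\subseteq\C^{b\times b}$ such that:
\begin{enumerate}
\item $\Phi_T^*\Phi_T(\A)\subseteq\A$, and $\Psi_T(\A)$ consists of commuting matrices;
\item for some orthonormal basis $x_1,\dots,x_a$ of $\C^a$, all $T(x_i)T(x_i)^*$ lie in $\A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both statements are invariant under unitary changes of bases, so assume that $T$ has free support. Then each $T_i$ has at most one non-zero entry in every row and column, and distinct $T_i$ have disjoint supports. Hence $\Phi_T$, $\Phi_T^*$ and $\Psi_T$ send diagonal matrices to diagonal matrices, and each $T_iT_i^*$ is diagonal.
\end{proof}

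Completely positive maps without an invariant masa were studied by Bhat, Fagnola and Skeide~\cite{BFS}. We will need examples that come from critical tensors and that survive tensor powers.

\section{A moment map criterion for limits of free tensors}\label{sec:criterion}

We prepare the proof of Theorem~\ref{thm:criterion} with two lemmas. The first is a case of the estimate in~\cite{BFGOWW}, and the second is a case of Mostow's decomposition~\cite{Mostow}. We include the short proofs.

\begin{lemma}\label{lem:margin}
If $\norm{T}=1$ and $X=(X_1,X_2,X_3)$ is a triple of traceless Hermitian matrices, then $\norm{e^X\cdot T}^2\ge1-\norm{\mu(T)-u}/\gamma$.
\end{lemma}
\begin{proof}
We first show that if the convex hull of a non-empty set of weights misses $u$, then its distance to $u$ is at least $\gamma$. This distance equals the distance from $u$ to the affine span of some affinely independent weights $\omega_0,\dots,\omega_m$. Its square is the Gram determinant of $\omega_1-\omega_0,\dots,\omega_m-\omega_0,u-\omega_0$ divided by that of the first $m$ of these vectors. The numerator is at least $(abc)^{-2}$ by integrality. The denominator is at most $6^m\le6^{a+b+c}$ by Hadamard's inequality.

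Now assume without loss of generality that $X$ is diagonal, and put $p_{ijk}=\abs{T_{ijk}}^2$. Choose $0\le p'\le p$ of maximal total mass $\theta$ subject to $\sum p'_{ijk}\omega_{ijk}=\theta u$. Since $\langle X,u\rangle=0$,
\[
\norm{e^X\cdot T}^2=\sum p_{ijk}e^{2\langle X,\omega_{ijk}\rangle}\ge\sum p'_{ijk}\bigl(1+2\langle X,\omega_{ijk}\rangle\bigr)=\theta.
\]
If $\theta<1$, then by maximality the weights on which $p-p'$ is supported do not have $u$ in their convex hull. Therefore
\[
(1-\theta)\gamma\le\norm[\Big]{\sum(p-p')_{ijk}(\omega_{ijk}-u)}=\norm[\Big]{\sum p_{ijk}\omega_{ijk}-u}\le\norm{\mu(T)-u}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mostow}
Every $g\in\GL_n$ can be written as $ke^Xd$, with $k$ unitary, $d$ diagonal, and $X$ Hermitian with zero diagonal.
\end{lemma}
\begin{proof}
The function $d\mapsto\norm{\log(dg^*gd)}^2$ is proper on the positive diagonal matrices, so it has a minimum. Absorbing a minimizer into $g$, assume that the minimum is at $d=I$. The derivative along $d=e^{tH}$ is $4\tr(H\log(g^*g))$, and it vanishes for all real diagonal $H$. So $X=\frac12\log(g^*g)$ has zero diagonal, and $g=ke^X$ is the polar decomposition.
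\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By continuity we may assume that $T$ is free. By Lemma~\ref{lem:mostow} and unitary invariance, we may assume that $T=e^X\cdot S$, where $S$ has free support and each $X_s$ is Hermitian with zero diagonal. Put $H=\sum_sX_s^{(s)}$. As $\mu(S)$ is diagonal, $\langle S,HS\rangle=0$. The inequality $e^H\ge I+H$ then gives $\langle S,T\rangle\ge\norm{S}^2$. Hence
\[
\norm{T-S}^2\le1-\norm{S}^2=1-\norm{e^{-X}\cdot T}^2,
\]
and Lemma~\ref{lem:margin} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:criterion}
If $T$ is critical and $\norm{T}=1$, then $\dist(T,\Fbar)\ge\gamma\dist(T,\FU)^2/25$. In particular, a critical tensor in $\Fbar$ lies in $\FU$.
\end{corollary}
\begin{proof}
Let $F\in\Fbar$. We may assume that $\eta=\norm{T-F}<1$. Then $F'=F/\norm{F}$ satisfies $\norm{T-F'}\le2\eta$. Each $\mu_s$ is $2$-Lipschitz on the unit sphere, so $\norm{\mu(F')-u}\le7\eta$. Thus $\dist(T,\FU)\le2\eta+\sqrt{7\eta/\gamma}\le5\sqrt{\eta/\gamma}$.
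\end{proof}

We close this section by checking that the earlier examples are limits of free tensors.

\begin{proposition}\label{prop:old}
For every $n\ge3$, the non-free tensor of~\cite[Theorem~1.1]{BCLNWZ} lies in $\Fbar$.
\end{proposition}
\begin{proof}
After the second index is reversed, its slices along the third factor are $E_{11}+E_{ii}$ for $2\le i\le n$, and $\sum_{i<n}E_{i,i+1}$. Negate the first row, so that the first $n-1$ slices span the traceless diagonal matrices. Add $tE_{n1}$ with $t\ne0$ to the last slice. A diagonal conjugation turns this slice into a multiple of the cyclic shift. After conjugation by the Fourier matrix, the span of the slices has a basis consisting of one diagonal matrix and the $n-1$ non-trivial powers of the cyclic shift. This is a free support. Now let $t\to0$.
\end{proof}

\section{Explicit \texorpdfstring{$n\times n\times n$}{n x n x n} tensors and their powers}\label{sec:cubic}

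We replace $Q$ by an equivalent critical tensor $S$, and show that the masa of Lemma~\ref{lem:masa} cannot exist for $S^{\boxtimes N}$. A priori this masa need not respect the tensor product structure. The entries of $Q$ are chosen so that the primes $3$, $5$ and $37$ each occur in just one part of the spectrum of $\Phi_S$. This will force the masa to contain operators that are sums of one-factor terms.

Define $S$ by
\[
S(x,y,z,w)=\begin{bmatrix}
\sqrt5x+2y&z&0&0\\
w&(3y-\sqrt5x)/\sqrt2&\sqrt2z&0\\
0&\sqrt2w&y&\sqrt7z\\
0&0&\sqrt7w&(y-\sqrt5x)/\sqrt2
\end{bmatrix}.
\]
Its diagonal entries have the coefficient vectors
\[
v_1=(\sqrt5,2),\quad v_2=(-\sqrt5,3)/\sqrt2,\quad v_3=(0,1),\quad v_4=(-\sqrt5,1)/\sqrt2.
\]

\begin{lemma}\label{lem:S}
The tensor $S$ is critical and equivalent to $Q$.
\end{lemma}
\begin{proof}
In each of the three directions, the slices are orthogonal and have squared norm $10$. Next, multiply rows $2$ and $4$ by $\sqrt2$, and replace $x,w$ by $x/\sqrt5,w/\sqrt2$. The diagonal becomes that of~\eqref{eq:Q}, and the products of opposite off-diagonal entries become $zw$, $2zw$, $7zw$. A diagonal conjugation now gives~\eqref{eq:Q}.
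\end{proof}

Write $\Phi=\Phi_S$, $\Psi=\Psi_S$ and $M=\Phi^*\Phi$. Then $\Phi$ is self-adjoint, so $M=\Phi^2$, and $\Psi(I)=10I$.

\begin{lemma}\label{lem:spectrum}
The map $M$ is invertible and has algebraic eigenvalues. Fix extensions $\nu_3,\nu_5$ to $\overline\Q$ of the $3$-adic and $5$-adic valuations. Then:
\begin{enumerate}
\item $\nu_5$ vanishes on all eigenvalues except $100$, whose eigenspace is $\C I$;
\item $\nu_3$ vanishes on all eigenvalues except $9/2$, whose eigenspace is spanned by $E_{14}$ and $E_{41}$;
\item the traceless diagonal matrices form a sum of eigenspaces of $M$, and on them $M$ is a rational matrix whose characteristic polynomial is irreducible over $\Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $(s_0,\dots,s_4)=(0,1,\sqrt2,\sqrt7,0)$. Then
\[
\Phi(E_{jk})=\langle v_j,v_k\rangle E_{jk}+s_js_kE_{j+1,k+1}+s_{j-1}s_{k-1}E_{j-1,k-1}.
\]
So $\Phi$ preserves each diagonal $k-j=\pm m$, and acts on it by the matrix $B_m$, where
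\[
B_0=\begin{bmatrix}9&1&0&0\\1&7&2&0\\0&2&1&7\\0&0&7&3\end{bmatrix},\quad
B_1=\frac1{\sqrt2}\begin{bmatrix}1&2&0\\2&3&2\sqrt7\\0&2\sqrt7&1\end{bmatrix},\quad
B_2=\begin{bmatrix}2&\sqrt7\\\sqrt7&4\end{bmatrix},\quad
B_3=-\frac3{\sqrt2}.
\]
The characteristic polynomial of $B_0$ is $(t-10)f(t)$, with
\[
f(t)=t^3-10t^2-24t+296,\qquad 296=2^3\cdot37.
\]
Moreover $\det B_1=-29/\sqrt8$ and $\det B_2=1$. All entries, and hence all eigenvalues, are integral at every odd prime. Comparing with the determinants gives invertibility, (1) and (2).

The polynomial $f$ has no root modulo $5$, so it is irreducible. The square of a root generates the same cubic field, so $B_0^2$ has an irreducible characteristic polynomial on the traceless part. Each root of $f$ has norm $-296$, and so has positive valuation at some prime above $37$. This is not the case for $10$, nor for any eigenvalue of $B_1$, $B_2$ or $B_3$. This proves (3).
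\end{proof}

\begin{proposition}\label{prop:summand}
For every $N\ge1$ and every tensor $S'$ of any format, $S^{\boxtimes N}\oplus S'\notin\FU$.
\end{proposition}
\begin{proof}
Suppose that $T=S^{\boxtimes N}\oplus S'\in\FU$, and let $\widetilde\A$ be the masa from Lemma~\ref{lem:masa}.

\emph{Step 1: removing $S'$.} Let $\mathcal C$ be the space of upper left $4^N\times4^N$ blocks of the elements of $\widetilde\A$. It contains positive semidefinite matrices of rank one that sum to the identity, so $\dim\mathcal C\ge4^N$. Let $\A\subseteq\mathcal C$ consist of the upper left blocks of the block diagonal elements of $\widetilde\A$. This is a commutative $*$-algebra. The matrices $\Phi_T^*\Phi_T(Y)$ and $\Psi_T(Y)$ are block diagonal, with upper left blocks $M^{\ot N}(Y_{11})$ and $\Psi^{\ot N}(Y_{11})$. Hence $M^{\ot N}(\mathcal C)\subseteq\A$. As $M$ is invertible, $\dim\A\ge4^N$. So $\A$ is a masa, it is invariant under $M^{\ot N}$, and the elements of $\Psi^{\ot N}(\A)$ commute.

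\emph{Step 2: two more maps that preserve $\A$.} Every function of the self-adjoint map $M^{\ot N}$ preserves $\A$. Let $\W$ be the space of sums $\sum_{s=1}^NY_s^{(s)}$ with all $Y_s$ diagonal and traceless. On $\W$, the eigenvalues of $M^{\ot N}$ are $100^{N-1}\lambda$, with $\lambda$ an eigenvalue from Lemma~\ref{lem:spectrum}(3). If a product of $N$ eigenvalues of $M$ has this value, then $\nu_5$ shows that exactly $N-1$ factors equal $100$, and so the remaining one is $\lambda$. Thus $\W$ is a sum of eigenspaces, and the orthogonal projection $\Pi$ onto $\W$ preserves $\A$.

By Lemma~\ref{lem:spectrum}(2), applying the function $\nu_3/2$ to $M^{\ot N}$ gives the map
\[
\mathcal K(Y)=\sum_{s=1}^N\Bigl(E_{11}^{(s)}YE_{44}^{(s)}+E_{44}^{(s)}YE_{11}^{(s)}\Bigr).
\]
So $\mathcal K$ preserves $\A$ as well.

\emph{Step 3: $\A\cap\W\ne0$.} Otherwise $\Pi(\A)=0$. Let $\xi$ be a vector of the orthonormal basis that defines $\A$. Then $\xi\xi^*$ is orthogonal to $\W$, so $\xi^*E_{jj}^{(s)}\xi=1/4$ for all $j$ and $s$. Consequently
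\[
\mathcal K(\xi\xi^*)\,\xi=\tfrac14\sum_s(E_{11}+E_{44})^{(s)}\xi.
\]
The left side is a multiple of $\xi$, because $\mathcal K(\xi\xi^*)\in\A$. Since this holds for every basis vector $\xi$, the non-zero element $\sum_s(E_{11}+E_{44}-I/2)^{(s)}$ of $\W$ lies in $\A$, a contradiction.

\emph{Step 4: passing to one factor.} Choose $s$ such that some element of $\A\cap\W$ has $Y_s\ne0$. Let $\mathcal D$ be spanned by $I$ and the $s$-th components of all elements of $\A\cap\W$. It is invariant under $M$. It is also an algebra, since
\[
\Pi\Bigl(\sum_tY_t^{(t)}\cdot\sum_tZ_t^{(t)}\Bigr)=\sum_t\bigl(Y_tZ_t-\tfrac14\tr(Y_tZ_t)I\bigr)^{(t)}.
\]
A unital algebra of diagonal matrices is spanned by $0/1$ matrices, so $\mathcal D$ is defined over $\Q$. By Lemma~\ref{lem:spectrum}(3), $\mathcal D$ contains all diagonal matrices.

Finally, $\Psi^{\ot N}(\sum_tY_t^{(t)})=10^{N-1}\sum_t\Psi(Y_t)^{(t)}$. The commutator of two such operators is a multiple of $\sum_t[\Psi(Y_t),\Psi(Z_t)]^{(t)}$. Its terms are traceless, so it vanishes only if each term does. Hence the elements of $\Psi(\mathcal D)$ commute. But $\Psi(E_{jj})$ is block diagonal with upper left block $v_jv_j^\top$, and $v_1,v_3$ are neither parallel nor orthogonal. This is a contradiction.
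\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
By Lemma~\ref{lem:S}, $Q_n$ is equivalent to the critical tensor $S\oplus\sqrt{10}\,\langle n-4\rangle$. The $N$-th power of this tensor is critical and has $S^{\boxtimes N}$ as a direct summand. It is not in $\FU$ by Proposition~\ref{prop:summand}, and hence not in $\Fbar$ by Corollary~\ref{cor:criterion}.
\end{proof}

\section{Explicit tensors in all formats}\label{sec:formats}

Throughout this section $a\le b\le c$, and $d=ab-c$. We first determine the formats in which $\F$ is dense. We then give the constructions, using rank conditions when $c>2b$ and critical tensors when $c\le2b$.

\subsection{Rank conditions and density}

Suppose that the $c$ slices of $T$ along the third factor are linearly independent. Let $U\subseteq\C^{a\times b}$ be their span, and let $U^\perp$ be its annihilator, which has dimension $d$.

\begin{lemma}\label{lem:rank}
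If $T\in\Fbar$ and $d\ge1$, then:
\begin{enumerate}
\item $U$ contains a non-zero matrix of rank at most $ab/c$;
\item $U^\perp$ contains a non-zero matrix of rank at most $2$;
\item if $a=3$ and $c=2b+1$, then $U\supseteq V\ot y$ for some plane $V\subseteq\C^3$ and some $y\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
These conditions on $U$ are closed and invariant, so we may assume that $T$ has free support. The $c$ slices then occupy disjoint sets of cells in an $a\times b$ grid, which gives (1). Since $c<ab$, some cell is empty or some slice has two cells. In both cases $U^\perp$ contains a non-zero matrix with at most two non-zero entries. In (3), at least $2c-3b=b+2$ slices occupy a single cell, and two of these cells are in the same column.
\end{proof}

The following spaces are well known; see for example~\cite{CMW}.

\begin{lemma}\label{lem:code}
For $r<\min(m,n)$ there is an explicit rational space $\mathcal R(m,n,r)\subseteq\C^{m\times n}$ of dimension $(m-r)(n-r)$ whose non-zero elements have rank greater than $r$.
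\end{lemma}
\begin{proof}
View matrices as polynomials of degree less than $m$ in $s$ and less than $n$ in $t$, and take the multiples of $(s-t)^r$. The top homogeneous part of a non-zero multiple is divisible by $(s-t)^r$. By Vandermonde's determinant it has at least $r+1$ terms. They form the diagonal of a triangular submatrix.
\end{proof}

\begin{lemma}\label{lem:pencil}
If $T$ has format $2\times b\times b$ and free support, then $\det(xT_1+yT_2)$ is a monomial, possibly zero, times a product of factors $x^k-\lambda y^k$ with $k\ge2$ and $\lambda\ne0$.
\end{lemma}
\begin{proof}
The supports of $T_1$ and $T_2$ are disjoint matchings between rows and columns. Their union consists of paths and of alternating cycles of length $2k\ge4$. A path contributes a monomial or makes the determinant zero. A cycle contributes a factor of the stated form.
\end{proof}

\begin{proposition}\label{prop:dense}
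The free tensors are dense exactly in the formats listed in Theorem~\ref{thm:formats}.
\end{proposition}
\begin{proof}
If $c\ge ab$, which includes the case $a=1$, the slices of a generic tensor along the third factor can be taken to be the matrix units and zeros.

Let $a=2$. We use Kronecker's normal form of pencils~\cite[Ch.~XII]{Gantmacher}. For $b<c$, a generic pencil is a direct sum of bidiagonal $k\times(k+1)$ blocks, and these have free support. For $b=c$, a generic pencil is determined by the $b$ distinct roots of its determinant. If $b\le4$, a M\"obius transformation moves the roots into a union of $\{0,\infty\}$ and pairs $\{\pm\lambda\}$. Each such pair is realized by the free block $\left[\begin{smallmatrix}x&\lambda y\\\lambda y&x\end{smallmatrix}\right]$. If $b\ge5$, the forms in Lemma~\ref{lem:pencil} make up finitely many families of dimension at most $\lfloor b/2\rfloor+1$, each stable under the diagonal torus of $\GL_2$. They sweep out a set of dimension at most $\lfloor b/2\rfloor+3<b+1$. Every binary form of degree $b$ is the determinant of a pencil, so $\F$ is not dense.

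Let $a\ge3$ and $d\ge1$. If $d\le b-2$, then a $d$-dimensional subspace of $\mathcal R(a,b,2)$, taken as $U^\perp$, violates Lemma~\ref{lem:rank}(2). So let $d\ge b-1$. The tensors supported in a given free set form a space of dimension at most $ab$ that is stable under the diagonal torus. Hence $\dim\Fbar\le ab+a^2+b^2+c^2-a-b-c$, and density requires
\[
(c-1)d\le a(a-1)+b(b-1).
\]
The numbers $c-1$ and $d$ are both at least $b-1$, and their sum is $ab-1$. Therefore
\[
(c-1)d\ge(b-1)(ab-b)\ge2b(b-1)\ge a(a-1)+b(b-1).
\]
Equality throughout forces $a=b=3$ and $c\in\{3,7\}$. Density for $(3,3,3)$ is proved in~\cite{CGLVW}. For $(3,3,7)$, a generic $U^\perp$ is a pencil of $3\times3$ matrices and can be made diagonal. Then $U$ is spanned by the six off-diagonal matrix units and one diagonal matrix, so $T$ is free.
\end{proof}

\begin{proposition}\label{prop:easy}
Let $b\ge12$. Suppose that $a\ge3$ and $2b<c<ab$, or that $a=2$ and $b=c$. Then there is an explicit integer tensor outside $\Fbar$.
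\end{proposition}
\begin{proof}
Let $a\ge3$. It suffices to give a rational space $U$ that violates Lemma~\ref{lem:rank}. If $d\le(a-2)(b-2)$, take $U^\perp\subseteq\mathcal R(a,b,2)$.

For $a=3$ this leaves only $c=2b+1$, where $d=b-1$. Choose $N_1,\dots,N_d\in\Z^{3\times b}$ such that $y\mapsto(N_1y\mid\dots\mid N_dy)$ embeds $\C^b$ into $\mathcal R(3,d,1)$. This is possible because $2(b-2)\ge b$. Any $c$-dimensional space annihilated by the $N_i$ violates Lemma~\ref{lem:rank}(3).

For $a\ge4$ we are left with $d>(a-2)(b-2)\ge a+b-2$, which gives $c\le(a-1)(b-1)$. Put $r=\lfloor ab/c\rfloor$, so that $1\le r<a/2$. We claim that $c\le(a-r)(b-r)$. We have just seen this for $r=1$. For $r\ge2$ it is enough that $r(1-r/a)(1-r/b)\ge1$. The left side is at least $2\cdot\frac35\cdot\frac56$ for $r=2$, at least $3\cdot\frac47\cdot\frac34$ for $r=3$, and at least $r/4$ for $r\ge4$. So we can take $U\subseteq\mathcal R(a,b,r)$, which violates Lemma~\ref{lem:rank}(1).

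Now let $a=2$. Write $b=m_1+m_2+m_3$ with distinct $m_i<b/2$, and take the pencil
\[
\diag\bigl(xI_{m_1},\,yI_{m_2},\,(x+y)I_{m_3}\bigr).
\]
The $m_i$ are the sides of a triangle, so $\sum_jm_je^{2\mathrm i\theta_j}=0$ for some angles $\theta_j$ that are distinct modulo $\pi$. Replacing the three linear forms by $x\cos\theta_j+y\sin\theta_j$ gives an equivalent critical tensor (compare~\cite{BLRV}). By Corollary~\ref{cor:criterion}, it suffices to show that the pencil is not free. If it were, its determinant would take the form in Lemma~\ref{lem:pencil}. As there are exactly three distinct roots, some factor $x^k-\lambda y^k$ occurs. Two different factors of this kind have at least four roots between them, so only one occurs. Its $k\ge2$ roots then have the same multiplicity, which is impossible.
\end{proof}

\subsection{Critical tensors for \texorpdfstring{$c\le2b$}{c at most 2b}}

\subsubsection*{Proof overview}
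We build a critical tensor on a sparse bipartite graph whose edges carry vectors that are orthogonal at each vertex, as in a quantum Latin square~\cite{MV}. Seven short paths in the graph will contradict Lemma~\ref{lem:masa}(2). The remaining edges are used to make the tensor critical.

For $t\in[7]$, fix an orthonormal basis $p_t,p_t',p_t''$ of $\R^3\subseteq\R^a$ with algebraic entries, where $p_t$ is proportional to $(1,t,t^2)$. For $x\in\C^a$ and $v\in\R^a$, write $x(v)=\sum_ix_iv_i$.

\begin{proposition}\label{prop:necklace}
There is a constant $b_0$ such that for $3\le a\le b\le c\le2b$ and $b\ge b_0$, there is a real critical tensor $T$ with $\norm{T}^2=c$ and the following property. For each $t\in[7]$ there are indices $j,j'$ and a number $\kappa_t\ge c^{-O(1)}$ such that
\begin{equation}\label{eq:test}
\bigl(T(x)T(x)^*T(y)T(y)^*\bigr)_{jj'}=\kappa_t\,x(p_t)\overline{x(p_t')}\,y(p_t)\overline{y(p_t'')}\qquad\text{for all }x,y\in\C^a.
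\end{equation}
The entries of $T$ can be computed to $k$ bits in time polynomial in $c$ and $k$.
\end{proposition}
\begin{proof}
Put $K=10^6$. In Steps 1 to 3 we assume that $a<2K$, so that all implied constants are absolute.

\emph{Step 1: the graph.} Cut the circle $\R/c\Z$ at the integers into $c$ arcs, called \emph{columns}. Cut it also at the points $\theta+j\rho$ into $b$ arcs, called \emph{rows}, where $\rho=c/b\in[1,2]$ and $\theta=\gcd(b,c)/(2b)$. Modulo $1$, the endpoints of the rows are the odd multiples of $\theta$. So none of them is an integer, and one of them, say $\theta+j_0\rho$, is congruent to $-\theta$. The reflection $t\mapsto2\theta+j_0\rho-t$ then preserves both partitions. Number the rows consecutively, starting at a fixed point of the reflection.

Join a row and a column by an edge $e$ if they overlap, and let $w(e)\ge1/(2b)$ be the length of the overlap. Row $j$ has a left edge $\el_j$, a right edge $\er_j$, and possibly a middle edge $\emid_j$ with $w(\emid_j)=1$. A column has either the single edge $\emid_j$ or the two edges $\er_j,\el_{j+1}$.

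We will label each edge by a unit vector $v_e\in\R^a$, such that edges with a common vertex have orthogonal labels, and set
\[
T=\sum_{e=(j,k)}\sqrt{w(e)}\;v_e\ot e_j\ot e_k.
\]
Then $\norm{T}^2=c$, and $\mu_2(T)$ and $\mu_3(T)$ are scalar. So $T$ is critical provided that
\begin{equation}\label{eq:frame}
\sum_ew(e)v_ev_e^\top=\frac ca\,I.
\end{equation}

\emph{Step 2: the labels.} For $t\in[7]$, label the left edges of the rows $3t-2,3t-1,3t$ by $p_t$. Label $\er_{3t-1}$ by $p_t'$ and $\er_{3t-2}$ by $p_t''$. The \emph{test path} $\el_{3t},\er_{3t-1},\el_{3t-1},\er_{3t-2}$ is the only walk of length four from row $3t$ to row $3t-2$. This gives~\eqref{eq:test}.

Divide the rows $22,\dots,\lfloor b/2\rfloor-2$ into intervals whose sizes differ by at most one. Take one interval for each choice of an index $h\in[a]$ and a pair $\{i,i'\}\subseteq[a]\setminus\{h\}$. An interval together with its mirror image is called a \emph{class}. In the class of $(h,\{i,i'\})$, label all left edges by $e_h$. Label the remaining $O(1)$ left edges by $e_1$.

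Call row $j$ \emph{adjustable} if $j$ and $j+1$ are in the same class. Only $O(1)$ rows are not adjustable. For these, give $\er_j$, if it is still unlabelled, a label orthogonal to those of $\el_j$ and $\el_{j+1}$. Give $\emid_j$ a label orthogonal to those of $\el_j$ and $\er_j$. This is possible since $a\ge3$, and the labels can be taken from a fixed finite list of algebraic vectors.

For an adjustable row, we may label $\er_j$ and $\emid_j$ by any orthonormal basis of the plane spanned by $e_i,e_{i'}$, ignoring the second vector if $\emid_j$ is absent. The row then contributes
\[
w(\el_j)\,e_he_h^\top+\frac{\rho-w(\el_j)}2\bigl(e_ie_i^\top+e_{i'}e_{i'}^\top\bigr)+Z_j
\]
to~\eqref{eq:frame}. Here $Z_j$ is any real symmetric matrix on that plane with eigenvalues $\pm\delta_j/2$, where $\delta_j=1-w(\er_j)$ if $\emid_j$ exists and $\delta_j=w(\er_j)$ otherwise.

\emph{Step 3: balancing.} The reflection exchanges left and right edges. An interval $J$ of rows has $(\rho-1)\abs{J}+O(1)$ middle edges. So the left edges in its class have total weight $\sum_{j\in J}(w(\el_j)+w(\er_j))=\abs{J}+O(1)$. This is the same for all classes up to $O(1)$. By symmetry among the indices, the left side of~\eqref{eq:frame} without the terms $Z_j$ differs from $(c/a)I$ by a bounded traceless symmetric matrix. Such a matrix is a sum of bounded traceless symmetric matrices on coordinate planes. It therefore suffices to show that, within each class, $\sum_jZ_j$ can be made equal to any given bounded traceless symmetric matrix on the plane of that class.

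These matrices form a Euclidean plane, normalized so that $Z_j$ is an arbitrary vector of length $\delta_j\le1$. For a row $j$ and its mirror image $j^*$, the sum $\delta_j+\delta_{j^*}$ is $\rho$ or $3-\rho$, and so is at least $1$. Hence the $\delta_j$ in a class sum to $\Omega(b)$. Divide them greedily into three groups whose sums differ by at most $1$, and align the vectors within each group. Three vectors of large and almost equal lengths can have any given bounded sum: fix the first and solve a nearly equilateral triangle. This proves~\eqref{eq:frame} for large $b$, by an efficient construction.

\emph{Step 4: large $a$.} If $a\ge2K$, write $a=a_0+\dots+a_m$ with $K\le a_i<2K$, and let $T^i$ be the tensor just constructed in format $a_i\times b\times c$. We put their first factors in orthogonal summands of $\C^a$, starting with that of $T^0$. After permuting the rows and columns of each, we take $T=\sum_i\sqrt{a_i/a}\,T^i$. This is critical if the permuted graphs have no common edge. It satisfies~\eqref{eq:test} if, in their union, each test path of $T^0$ is still the only walk of length four between its ends.

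The \emph{position} of a row or column is the midpoint of its arc. In the original graph, the ends of an edge are less than $3/2$ apart. For $i\ge1$, rotate the columns of $T^i$ by $3i$. The resulting edges, called \emph{short}, are distinct. They join positions at most $D=4c/K$ apart.

In the graph of $T^0$, \emph{mark} the vertices within graph distance two of the rows $1,\dots,21$. There are fewer than $100$ of them. Take an arc $\Lambda$ of length $c/100$ that contains them. Permute the rows in $\Lambda$ and the columns in $\Lambda$ so that the marked vertices are pairwise more than $10D$ apart. Then rotate all columns of $T^0$ by $\lfloor c/2\rfloor$. The resulting edges, called \emph{long}, change the position by $c/2$ up to an error of $c/50$. In particular they differ from the short edges. A long edge at a row on the side opposite to $\Lambda$ was not affected by the permutation, so for it the error is at most $2$.

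Consider a walk of length four between the ends of a test path. Both ends lie in $\Lambda$, so the walk has an even number of long edges. If it has four, it is the test path. Otherwise remove all long edges from its beginning and from its end. At most two edges are removed, so what remains joins two distinct marked vertices. If a long edge remains, then the pattern of the original walk was long-short-long-short, short-long-short-long or short-long-long-short. In each case the remaining long edges are incident to the middle row of the walk, which lies on the side opposite to $\Lambda$. So every remaining edge changes the position modulo $c/2$ by at most $D$. But distinct marked vertices are more than $9D$ apart modulo $c/2$. Hence no such walk exists.
\end{proof}

For $x_1,x_2,x_3\in\C^a$, let $\Delta(x_1,x_2,x_3)$ be the determinant of their first three coordinates.

\begin{lemma}\label{lem:test}
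Let $T$ be as in Proposition~\ref{prop:necklace}, and let $x_1,x_2,x_3\in\C^a$ have norm at most one. Then for some $i,i'$,
\[
\norm[\big]{[T(x_i)T(x_i)^*,\,T(x_{i'})T(x_{i'})^*]}\ge c^{-O(1)}\abs{\Delta(x_1,x_2,x_3)}^2.
\]
\end{lemma}
\begin{proof}
Any three of the $p_t$ are independent, so a non-zero functional on $\C^3$ vanishes on at most two of them. Three such functionals therefore cannot cover all seven. By compactness, homogeneity and Hadamard's inequality, there is an absolute constant $\kappa>0$ such that $\abs{x_1(p_t)x_2(p_t)x_3(p_t)}\ge\kappa\abs{\Delta}$ for some $t$. Fix this $t$, and put
\[
m_{ii'}=x_i(p_t')x_{i'}(p_t'')-x_{i'}(p_t')x_i(p_t'').
\]
Computing $\Delta$ in the basis $p_t,p_t',p_t''$ gives $\pm\Delta=x_1(p_t)m_{23}+x_2(p_t)m_{31}+x_3(p_t)m_{12}$. Multiplying by $x_1(p_t)x_2(p_t)x_3(p_t)$, we obtain
\[
\kappa\abs{\Delta}^2\le\sum_{i<i'}\abs{x_i(p_t)x_{i'}(p_t)m_{ii'}}.
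\]
By~\eqref{eq:test}, each term on the right, multiplied by $\kappa_t$, is the absolute value of an entry of the corresponding commutator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formats}]
The classification is Proposition~\ref{prop:dense}. Only finitely many formats outside the list have $b<\max(b_0,12)$. In each of them $\Fbar$ is a proper subvariety, so it misses some integer tensor, which the algorithm stores. By Proposition~\ref{prop:easy}, only the formats of Proposition~\ref{prop:necklace} remain.

Let $T$ be the tensor constructed there, and let $F\in\FU$. Take the basis $x_1,\dots,x_a$ given by Lemma~\ref{lem:masa}(2) for $F$. By the Cauchy--Binet formula, three of its vectors have $\abs{\Delta}^2\ge a^{-3}$. The commutators in Lemma~\ref{lem:test} vanish with $F$ in place of $T$. As functions of the tensor, they are Lipschitz with constant $c^{O(1)}$ on the unit ball around $T$. Hence $\dist(T,\FU)\ge c^{-O(1)}$, and Corollary~\ref{cor:criterion} gives $\dist(T,\Fbar)\ge2^{-O(c)}$. Rounding $T$ to $O(c)$ bits and clearing denominators yields an integer tensor outside $\Fbar$.
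\end{proof}

\section{Explicit tensors far from all free tensors}\label{sec:far}

Corollary~\ref{cor:criterion} loses an exponential factor, so Theorem~\ref{thm:far} needs a different passage from $\F$ to $\FU$. We first show that a direct sum of copies of one tensor is at constant distance from $\FU$. We then add a small multiple of a pseudorandom tensor. This makes the sum rigid, in the sense that a nearby free tensor must be close to $\FU$.

\subsection{Distance from \texorpdfstring{$\FU$}{the unitarily free tensors}}

Fix a tensor $G$ from Proposition~\ref{prop:necklace}, of format $n_0\times n_0\times n_0$. It satisfies $\sum_iG_iG_i^*=I$. Let $G_n$ be $n^{-1/2}G^{\oplus\lfloor n/n_0\rfloor}$, padded with zeros to format $n\times n\times n$.

\begin{lemma}\label{lem:sum}
There is $\eta>0$ such that $\dist(G_n,\FU)\ge2\eta$ for all $n\ge n_0$.
\end{lemma}
\begin{proof}
Put $\sigma(x)=(G(x)G(x)^*)^{1/2}$. We claim that there is $\kappa>0$ such that every finite family of vectors $y_i\in\C^{n_0}$ with $\sum_iy_iy_i^*=I$ satisfies
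\begin{equation}\label{eq:povm}
\sum_{i,i'}\norm{[\sigma(y_i),\sigma(y_{i'})]}^2\ge\kappa.
\end{equation}
By homogeneity, the sum is the double integral of a continuous function against a measure $\pi$ on the unit sphere with $\int yy^*\,d\pi=I$. Such measures form a weakly compact set, so the infimum is attained. If it were zero, the $\sigma(y)$ would commute for all $y$ in the support of a minimizer. That support spans $\C^{n_0}$, so it contains three vectors with $\Delta\ne0$. This contradicts Lemma~\ref{lem:test}.

Now let $T=\sqrt n\,G_n$ and $F\in\FU$, and take $\A$ and $x_1,\dots,x_n$ from Lemma~\ref{lem:masa} for $F$. Put $\sigma_i=(T(x_i)T(x_i)^*)^{1/2}$, and let $\tau_i$ be the orthogonal projection of $\sigma_i$ onto $\A$. We have $\sum_i\sigma_i^2\le I$. Comparing diagonal entries in the basis of $\A$ shows that $\sum_i\tau_i^2\le I$ as well.

The Araki--Yamagami inequality~\cite{AY} states that $\norm{(XX^*)^{1/2}-(YY^*)^{1/2}}\le\sqrt2\,\norm{X-Y}$ for square matrices $X,Y$. Since $(F(x_i)F(x_i)^*)^{1/2}\in\A$, it gives $\sum_i\norm{\sigma_i-\tau_i}^2\le2\norm{T-F}^2$. The $\tau_i$ commute, so
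\[
[\sigma_i,\sigma_{i'}]=[\sigma_i-\tau_i,\sigma_{i'}]+[\tau_i,\sigma_{i'}-\tau_{i'}].
\]
Bounding the four products on the right separately, we get $\sum_{i,i'}\norm{[\sigma_i,\sigma_{i'}]}^2\le32\norm{T-F}^2$. On the other hand, the $\sigma_i$ are block diagonal, and~\eqref{eq:povm} applies to each of the $\lfloor n/n_0\rfloor$ blocks. Hence $32\norm{T-F}^2\ge\kappa\lfloor n/n_0\rfloor$.
\end{proof}

We fix such an $\eta$, rational and at most $1$.

\subsection{Rigidity}

Let $n'$ be the largest prime not exceeding $n$, so that $n'=(1-o(1))n$. Put $\zeta=e^{2\pi\mathrm i/n'}$, and define
\[
R_n=\frac1{n'}\sum_{i,j\in\Z/n'}\zeta^{i^2j}\,e_i\ot e_j\ot e_{-i-j},\qquad H_n=G_n+\eta R_n,
\]
where $R_n$ is padded with zeros. Then $\norm{R_n}=1$, so $\dist(H_n,\FU)\ge\eta$.

\begin{lemma}\label{lem:expander}
Uniformly over orthogonal projections $P_1,P_2,P_3$ on $\C^n$, and with $P=P_1\ot P_2\ot P_3$:
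\begin{enumerate}
\item $\norm{P_s^{(s)}P_t^{(t)}R_n}^2=\tr P_s\tr P_t/n^2+o(1)$ for $s\ne t$;
\item $\norm{PH_n}^2=\norm{PG_n}^2+\eta^2\norm{PR_n}^2+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n'\times n'$ matrices $X,Y$,
\[
\langle R_n,X^{(1)}Y^{(2)}R_n\rangle=\frac1{n'^2}\sum_{h}\sum_{i,j}X_{i+h,i}\,Y_{j-h,j}\,\zeta^{i^2j-(i+h)^2(j-h)}.
\]
The term $h=0$ is $\tr X\tr Y/n'^2$. For $h\ne0$, the exponent is $-2hij$ plus a function of $i$ and a function of $j$. The matrix of phases therefore has operator norm $\sqrt{n'}$. By Cauchy--Schwarz, the terms $h\ne0$ contribute at most $n'^{-3/2}\norm{X}\norm{Y}$ in total. For the other two pairs of factors, the phase of $R_n$ is $-i^2(i+k)$ or $(j+k)^2j$, where $k=-i-j$. The mixed term is then $\pm2hik$ or $\pm2hjk$, and the same bound holds. Applying this to the compressions of the $P_s$ gives (1).

Taking $X$ and $Y$ of rank one shows that $\abs{\langle x\ot y\ot z,R_n\rangle}=O(n^{-3/4})$ for unit vectors $x,y,z$. The tensor $G_n$ has $O(n)$ non-zero entries, each of size $O(n^{-1/2})$. So $\langle G_n,PR_n\rangle=O(n^{-1/4})$, which gives (2).
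\end{proof}

Write $\norm{\cdot}_1$ for the sum of the trace norms of a triple. Lemma~\ref{lem:expander} implies that $\norm{H_n}^2\to1+\eta^2$ and $\norm{\mu(H_n)-u}_1\to0$. The next lemma also follows from the minimax formula of~\cite{SDW}.

\begin{lemma}\label{lem:scale}
If $F$ is free and $\norm{\mu(F)-u}_1<\delta$, then $F$ is equivalent to a tensor $S$ with free support and $\norm{\mu(S)-u}_1<\delta$.
\end{lemma}
\begin{proof}
Write $F=g\cdot S_0$, where $S_0$ has free support. Let $\Omega$ be the convex hull of the weights of this support. As $S$ runs through the diagonal rescalings of $S_0$, the diagonal triple $\mu(S)$ runs through a dense subset of $\Omega$~\cite{Sjamaar}. So it suffices to show that the $\ell_1$-distance from $u$ to $\Omega$ is less than $\delta$.

If it is not, there is a vector $h$ with $\norm{h}_\infty\le1$ such that $\langle h,\omega-u\rangle\ge\delta$ for all $\omega\in\Omega$. Order the indices so that the three parts of $h$ are non-increasing. Write $g=kg'$, with $k$ unitary and $g'$ upper triangular. The action of $g'$ can only lower indices, so the same inequality holds for all weights in the support of $g'\cdot S_0$. Averaging gives $\norm{\mu(F)-u}_1=\norm{\mu(g'\cdot S_0)-u}_1\ge\delta$, a contradiction.
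\end{proof}

\begin{proposition}\label{prop:rigid}
We have $\liminf_{n\to\infty}\dist(H_n,\F)>0$.
\end{proposition}
\begin{proof}
Suppose not. Along a subsequence, there are free tensors $F_n$ of norm one with $\norm{F_n-H_n/\norm{H_n}}\to0$. By Lemma~\ref{lem:scale} and the polar decomposition, there are Hermitian triples $X_n$ such that $S_n=e^{X_n}\cdot F_n$ lies in $\FU$, has norm one, and satisfies $\norm{\mu(S_n)-u}_1\to0$. We will show that $\norm{S_n-F_n}\to0$. This contradicts $\dist(H_n,\FU)\ge\eta$.

Work in eigenbases of $X_n$, and drop the index $n$. Let $p,q,r$ be the probability distributions on $[n]^3$ given by the squared absolute values of the entries of $F,S,R$. Then
\[
q=e^sp,\qquad s(i,j,k)=h_1(i)+h_2(j)+h_3(k)+m,
\]
where $m$ is a constant and each $h_\ell$ has median zero under the uniform distribution $\Pr$ on $[n]$. By Lemma~\ref{lem:expander}, the following hold up to errors that tend to zero uniformly:
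\begin{itemize}[itemsep=1pt]
\item the one-dimensional marginals of $p,q,r$ are uniform, in total variation;
\item under $r$, any two events that depend on different single coordinates are independent;
\item $p(B)\ge\eta'r(B)$ for every box $B=I_1\times I_2\times I_3$, where $\eta'=\eta^2/(1+\eta^2)$.
\end{itemize}

It suffices to prove that each $h_\ell$ tends to zero in probability. In that case $s-m=o(1)$ on a set of $p$-mass and $q$-mass $1-o(1)$. This forces $m\to0$, and so $\norm{S-F}^2=\sum(\sqrt q-\sqrt p)^2\to0$.

Suppose that some $h_\ell$ does not tend to zero. Then there are $\delta\in(0,1/10)$ and a subsequence along which the number
\[
t=\min\{t'\ge0:\Pr(\abs{h_\ell}>t')\le\delta\text{ for }\ell=1,2,3\}
\]
is at least $\delta$.

\emph{Tail bounds.} For large $n$, the box on which all $\abs{h_\ell}\le t$ has $p$-mass and $q$-mass at least $1/2$. Hence $\abs{m}\le3t+\log2$. Let $L\ge5$. On the box $\{h_1>Lt,\ \abs{h_2}\le t,\ \abs{h_3}\le t\}$ we have $s\ge(L-5)t-\log2$, so its $p$-mass is at most $2e^{-(L-5)\delta}$. By pairwise independence, its $r$-mass is at least $(1-2\delta)\Pr(h_1>Lt)-o(1)$. Therefore
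\[
\limsup\Pr(h_1>Lt)\le Ce^{-\delta L}
\]
for a constant $C$ independent of $L$. The same holds for $h_2$ and $h_3$.

If $h_1<-3Lt$, then $h_2>Lt$, or $h_3>Lt$, or $s<-(L-3)t+\log2$. The last event has $q$-mass at most $2e^{-(L-3)\delta}$. So the lower tails also decay exponentially.

\emph{Passing to the limit.} Along a further subsequence, $m/t$ converges to some $\bar m$, and the laws of $(h_1,h_2,h_3)/t$ under $p,q,r$ converge weakly to probability measures $\bar p,\bar q,\bar r$ on $\R^3$. These have the same one-dimensional marginals, with exponential tails. The coordinates $z_1,z_2,z_3$ are pairwise independent under $\bar r$. Moreover $\bar p\ge\eta'\bar r$, since this holds on all boxes whose faces have measure zero.

Because $t\ge\delta$, we have the pointwise inequality $(s/t)(q-p)\ge(s/t)(e^{\delta s/t}-1)p$. Put $\bar s=z_1+z_2+z_3+\bar m$. Test the inequality against non-negative continuous functions of compact support, pass to the limit, and let the test functions increase to $1$. As $\bar p$ and $\bar q$ have the same marginals, this gives
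\[
0=\int\bar s\,d(\bar q-\bar p)\ge\int\bar s\,(e^{\delta\bar s}-1)\,d\bar p.
\]
The last integrand is positive unless $\bar s=0$. So $\bar s=0$ almost surely under $\bar p$, and hence under $\bar r$. By pairwise independence, the variances of $z_1,z_2,z_3$ sum to zero. Each $z_\ell$ is thus constant, and the constant is zero because the medians are zero. Hence $\Pr(\abs{h_\ell}>t/2)\to0$ for all $\ell$. This contradicts the minimality of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:far}]
For large $n$, let $T_n$ be obtained by rounding the entries of $H_n$ to multiples of $n^{-2}$ and multiplying by $n^2$. Rounding changes $H_n$ by $o(1)$ in norm. So Proposition~\ref{prop:rigid} gives $\dist(T_n,\Fbar)\ge\varepsilon_0\norm{T_n}$ for some $\varepsilon_0\in(0,1)$ and all large $n$.

Let $E$ have slice rank $k$. Then $E$ is annihilated by a product $P=P_1\ot P_2\ot P_3$ of orthogonal projections whose coranks sum to at most $k$. If $T_n+E\in\Fbar$, then $PT_n=P(T_n+E)\in\Fbar$. Since $\norm{\mu(T_n)-u}_1\to0$,
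\[
\varepsilon_0^2\norm{T_n}^2\le\norm{T_n-PT_n}^2\le\sum_s\norm{(I-P_s)^{(s)}T_n}^2\le\bigl(k/n+o(1)\bigr)\norm{T_n}^2.
\]
So both statements hold for large $n$ with $\varepsilon=\varepsilon_0^2/2$. For the finitely many remaining $n\ge4$, take $T_n=Q_n$, and decrease $\varepsilon$ so that (1) holds and $\varepsilon n<1$.
\end{proof}

\begin{remark}\label{rem:barrier}
Suppose that explicit tensors $T_n$ had relative distance $1-o(1)$ from $\F$. Fix $k$, cut each index set into $k$ nearly equal parts, and let $T'$ be the heaviest of the $k^3$ blocks of $T_n$. The cosine of the angle between $T'$ and $T_n$ is at least $k^{-3/2}$, so $T'\notin\Fbar$ for large $n$. Hence $T'$ has border rank greater than $n$, although its dimensions are at most $\lceil n/k\rceil$. We would obtain explicit tensors whose border rank exceeds any fixed multiple of their dimension. To our knowledge this is an open problem; see~\cite{LM}.
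\end{remark}

\end{document}
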